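\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bx}{{\bm{x}}}
\newcommand{\by}{{\bm{y}}}
\newcommand{\Code}{{\mathsf{C}}}
\newcommand{\Rep}{{\mathcal{R}}}
\newcommand{\Rate}{{\mathsf{R}}}
\newcommand{\dist}{{\mathsf{d}}}
\newcommand{\ent}{{\mathsf{h}}}
\newcommand{\Prob}{{\mathsf{Prob}}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\opt}{{\mathrm{opt}}}
\newcommand{\LRC}{{\mathrm{LRC}}}

\begin{document}
\title{Asymptotic Bounds on the Rate of Locally Repairable Codes\\
with Nonlinear Recovery and Overlapping Repair Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

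\begin{abstract}
Upper bounds are obtained on the asymptotic rate of locally repairable codes (LRCs) over an alphabet of any size $q$. Roth proved two such bounds under two hypotheses: the recovery functions are linear and the repair groups are disjoint. The first hypothesis is removed here from both bounds, for all parameters. Both hypotheses are removed from the second bound when its radius parameter is at most $c_q n^{-2/3}$, where $n$ bounds the size of the repair groups. Beyond this radius, the contribution of locality to that bound is exponentially small in $n^{1/3}$. For linear recovery with overlapping groups, the radius may be taken up to a constant that does not depend on $n$. In each of these cases the list-decoding capacity of LRCs is determined exactly.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $F$ be an alphabet of size $q \ge 2$. We regard it as an Abelian group, and as a field whenever linearity is mentioned. We write $[a] = \{1,\ldots,a\}$, denote Hamming distance by $\dist(\cdot,\cdot)$, and denote the restriction of a word $\bx$ to an index set $S$ by $\bx_S$. The $q$-ary entropy function is $H_q$, and $\ent = H_q \cdot \ln q$.

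Let $n \ge 2$. A code $\Code \subseteq F^N$ is a \emph{locally repairable code} (LRC) with locality $n-1$ if each $j \in [N]$ has a \emph{repair group} $\Rep_j \subseteq [N]$, with $j \in \Rep_j$ and $|\Rep_j| \le n$, and a \emph{recovery function} $\varphi_j : F^{\Rep_j \setminus \{j\}} \to F$, such that all codewords satisfy
\begin{equation}
\label{eq:recovery}
x_j = \varphi_j\bigl(\bx_{\Rep_j \setminus \{j\}}\bigr) .
\end{equation}
Following~\cite{Roth}, we call the LRC \emph{linearly recoverable} if the $\varphi_j$ are linear, and \emph{all-disjoint} if any two repair groups coincide or are disjoint. A \emph{$(\delta,n)$-LRC sequence} is a sequence of LRCs $\Code_i$ with locality $n-1$, lengths $N_i \to \infty$, and minimum distances $d_i$ with $\varliminf d_i/N_i \ge \delta$. Its rate is $R = \varlimsup (\log_q |\Code_i|)/N_i$. We assume that $0 < \delta < (q-1)/q$.

Let $\Rate_\opt(\delta)$ be the supremum of the rates of code sequences with relative distance at least $\delta$ and no locality requirement. Let $\Rate_\opt(\delta,\omega)$ be the same supremum for codes whose words have relative weight at most $\omega$. For $\omega \le (q-1)/q$ this equals the supremum for constant-weight codes~\cite[Lemma~11]{Roth}. Any upper bounds on these quantities may be substituted below, such as those of~\cite{MRRW} or the recent improvement of~\cite{AG}.

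The study of LRCs began in~\cite{GHSY} and~\cite{PD}. For arbitrary LRC sequences, the standard alphabet-dependent bound is that of Cadambe and Mazumdar~\cite{CM}:
\begin{equation}
\label{eq:CM}
R \le \min_{0 \le \tau \le 1-\delta}
\Bigl\{ \tau \cdot \frac{n-1}{n}
+ (1-\tau) \cdot \Rate_\opt\Bigl(\frac{\delta}{1-\tau}\Bigr) \Bigr\} .
\end{equation}
Improvements for linear codes appear in~\cite{ABHMT} and~\cite{WZL}, and finite-length linear-programming bounds appear in~\cite{ABHMT}, \cite{GJR}, and~\cite{LWX}.

To describe the bounds of Roth~\cite{Roth}, define for $z \in [0,1]$
\[
\sigma(z) = 1 + (q-1)z , \qquad
\rho(z) = \frac{1-z}{\sigma(z)} , \qquad
\Gamma_m(z) = 1 + (q-1)\rho(z)^m .
\]
Then $W_m = \sigma^m \Gamma_m / q$ is the weight enumerator of the parity code of length $m$ (with $W_0 = 1$). Let
\begin{equation}
\label{eq:R0}
\lambda(\omega,n) = \inf_{z \in (0,1]}
\Bigl\{ \frac{1}{n} \log_q W_n(z) - \omega \log_q z \Bigr\} ,
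\qquad
\Rate_0(\omega,n) = \frac{n-1}{n} - \lambda(\omega,n) .
\end{equation}
The function $\Rate_0(\cdot,n)$ is continuous and nonincreasing, and the rate $\Rate_0(\delta,n)$ is attainable~\cite{CM},~\cite{TBF}. Theorems~1 and~2 of~\cite{Roth} concern sequences that are \emph{both} all-disjoint and linearly recoverable. The first states that if $\Rate_\LRC(\cdot,n)$ is an upper bound on the rate of such sequences, then
\begin{equation}
\label{eq:bound1}
R \le \tau \cdot \Rate_0(\theta/2,n) + (1-\tau) \cdot \Rate_\LRC(\theta',n)
\end{equation}
whenever $\tau \in (0,1)$, $\theta,\theta' \in [0,(q-1)/q]$, and $\tau\theta + (1-\tau)\theta' = \delta$. The second states that for every radius $\omega \in [\delta/2,(q-1)/q]$,
\begin{equation}
\label{eq:bound2}
R \le \Rate_0(\omega,n) + \Rate_\opt(\delta,\omega) .
\end{equation}
For linearly recoverable sequences with overlapping groups, \cite[Theorems~14--16]{Roth} give weaker bounds, in which $\Rate_0$ is replaced by a function that is never below $(n-1)/(n+1)$. That function agrees with $\Rate_0$ for small $\omega$, but it can do so only when $H_q(\omega) < 2/n$.

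Our main result needs neither hypothesis.

\begin{theorem}
\label{thm:general}
For every $q$ there is a constant $c_q > 0$ such that, for all $n \ge 2$, every $(\delta,n)$-LRC sequence over $F$ satisfies~\eqref{eq:bound2} for all $\omega \in [\delta/2, \, c_q n^{-2/3}]$.
\end{theorem}

When one of the two hypotheses is kept, the range is larger.

\begin{theorem}
\label{thm:disjoint}
Every all-disjoint $(\delta,n)$-LRC sequence over $F$, with arbitrary recovery functions, satisfies~\eqref{eq:bound2} for all $\omega \in [\delta/2,(q-1)/q]$. It also satisfies~\eqref{eq:bound1}, where $\Rate_\LRC(\cdot,n)$ is any upper bound on the rate of all-disjoint LRC sequences.
\end{theorem}

For the next statement, let
\[
\xi_\pm(\omega) = \frac{1}{q}
\Bigl( \sqrt{(q-1)(1-\omega)} \pm \sqrt{\omega} \Bigr)^2 ,
\]
except that $\xi_+(\omega) = 1$ for $\omega > 1/q$, and let
\[
\kappa(\omega) = \frac{1}{2} \Bigl( 1 + H_q(\omega)
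- \min\bigl\{ H_q(\xi_-(\omega)), H_q(\xi_+(\omega)) \bigr\} \Bigr) .
\]

\begin{theorem}
\label{thm:linear}
Every linearly recoverable $(\delta,n)$-LRC sequence over $F$, with arbitrary repair groups, satisfies~\eqref{eq:bound2} for each $\omega \in [\delta/2,(q-1)/q)$ such that
\begin{equation}
\label{eq:linearrange}
\omega \le c'_q
\qquad \text{or} \qquad
\bigl( n \ge 3 \ \text{ and } \ \lambda(\omega,n) > \kappa(\omega) \bigr) ,
\end{equation}
where $c'_q > 0$ depends only on $q$.
\end{theorem}

For instance, when $q = 2$ and $\omega = 0.11$, the second condition holds for all $n \ge 11$, because $\lambda(\omega,n) \ge H_q(\omega) - 1/n$.

Theorem~\ref{thm:general} yields an Elias-type bound and a sphere-packing bound for arbitrary LRCs. Denote the Johnson radius by
$J(\delta) = \frac{q-1}{q}\bigl(1 - \sqrt{1 - q\delta/(q-1)}\bigr)$.

\begin{corollary}
\label{cor:elias}
The rate of any $(\delta,n)$-LRC sequence over $F$ satisfies:
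\begin{itemize}
\item[(i)] $R \le \Rate_0(J(\delta),n)$ whenever $\delta \le c_q n^{-2/3}$;
\item[(ii)] $R \le \Rate_0(\delta/2,n)$ for every $\delta$, provided that $n \ge n_0(q)$.
\end{itemize}
\end{corollary}

\begin{remark}
\label{rem:compare}
Fix $q$ and $n$ and let $\delta \to 0$. The bound in~(i) is $(n-1)/n - (\delta/4)\log_q(1/\delta) + O(\delta)$. The right-hand side of~\eqref{eq:CM} is at least $(n-1)/n - O(\delta)$, by the Gilbert--Varshamov bound on $\Rate_\opt$. Hence (i) is stronger than~\eqref{eq:CM} at small distances for every $q$ and $n$, whatever the true value of $\Rate_\opt$. The order $\delta\log(1/\delta)$ matches that of the attainable rate $\Rate_0(\delta,n)$.

As a numerical instance, take $q = 2$, $n = 4$, and $\delta = 0.1$. Example~\ref{ex:n=4} gives $R \le 0.5601$ for all LRC sequences. The values tabulated in~\cite{Roth} are $0.5809$ for all sequences and $0.5643$ for linearly recoverable ones.\qed
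\end{remark}

The three theorems come from one statement about Hamming balls. Let
\[
\Lambda(\Code,w) = \max_{\by \in F^N}
\frac{|\{ \bx \in \Code : \dist(\bx,\by) \le w \}|}{|\Code|} .
\]

\begin{theorem}
\label{thm:balls}
Let $(\Code_i)$ be a sequence of LRCs with locality $n-1$ and lengths $N_i \to \infty$, and let $\omega \in (0,(q-1)/q]$. Then
\begin{equation}
\label{eq:balls}
\varliminf_{i \to \infty} \frac{1}{N_i} \log_q \Lambda(\Code_i,\omega N_i)
\ge -\Rate_0(\omega,n)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\omega \le c_q n^{-2/3}$;
\item[(b)] the codes are all-disjoint;
\item[(c)] the codes are linearly recoverable, $\omega < (q-1)/q$, and~\eqref{eq:linearrange} holds.
\end{itemize}
\end{theorem}

The exponent in~\eqref{eq:balls} cannot be improved, as the next corollary shows. The \emph{list-decoding capacity} of a class of codes at radius $\omega$ is the supremum of the rates of sequences in the class for which every ball of radius $\omega N$ contains $q^{o(N)}$ codewords. A shortening bound for list-decodable LRCs was given in~\cite{CM}.

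\begin{corollary}
\label{cor:capacity}
In each of the cases (a)--(c), the list-decoding capacity of the respective class of LRCs equals $\Rate_0(\omega,n)$.
\end{corollary}

We expect~\eqref{eq:balls} to hold for all LRCs and all $\omega$, but we have not proved this. What is left open is quantitatively small when $n$ is large. Indeed, every code sequence satisfies the Bassalygo--Elias inequality $R \le 1 - H_q(\omega) + \Rate_\opt(\delta,\omega)$, and (see Section~\ref{sec:tools})
\begin{equation}
\label{eq:price}
0 \le 1 - H_q(\omega) - \Rate_0(\omega,n)
\le \frac{q-1}{n \ln q} \cdot e^{-n\omega} .
\end{equation}
So outside the range of Theorem~\ref{thm:general}, the bound~\eqref{eq:bound2} holds for all LRCs up to an additive term of at most $q \exp(-c_q n^{1/3})$. For sequences that satisfy both of Roth's hypotheses, our bounds coincide with his.

The proofs in~\cite{Roth} average over translates within a linear space that contains the code, and no such space is available here. Section~\ref{sec:tools} replaces it locally by the minimizer of a quadratic form. Section~\ref{sec:shortening} proves Theorem~\ref{thm:balls}(b) and gives an explicit bound for all LRCs. Section~\ref{sec:pairs} counts close pairs of codewords with Krawtchouk polynomials and proves part~(c). Section~\ref{sec:general} combines the two methods to prove part~(a), and Section~\ref{sec:mainproofs} deduces the remaining statements.

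\section{Local tools}
\label{sec:tools}

For $\alpha \ge 0$ define
\begin{equation}
\label{eq:E}
E(\omega,\alpha) = \inf_{z \in (0,1]}
\bigl\{ \ln\sigma(z) + \alpha \ln\Gamma_n(z) - \omega \ln z \bigr\} ,
\qquad E_0 = E(\omega,1/n) .
\end{equation}
Then $\Rate_0(\omega,n) = 1 - E_0/\ln q$, so~\eqref{eq:balls} reads
\begin{equation}
\label{eq:goal}
\Lambda(\Code,\omega N) \ge q^{-N} e^{N E_0 - o(N)} .
\end{equation}
From now on we drop the index $i$, and $o(N)$ refers to $N \to \infty$ with $q$, $n$, and $\omega$ fixed. We will prove~\eqref{eq:goal} by exhibiting a random center $Y$ such that $\Prob\{\dist(X,Y) \le \omega N\}$ is large, where $X$ is a uniform codeword independent of $Y$.

In terms of $p = (q-1)z/\sigma(z)$ we have
\begin{equation}
\label{eq:divergence}
\rho(z) = 1 - \frac{qp}{q-1} , \qquad
\ln\sigma(z) - \omega \ln z = \ent(\omega) + D(\omega \| p) ,
\end{equation}
where $D$ is the binary divergence in nats. The value $p = \omega$ corresponds to
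\[
z_0(\omega) = \frac{\omega}{(q-1)(1-\omega)} ,
\]
and $\rho(z_0(\omega)) \le e^{-\omega}$. Hence
$\ent(\omega) \le E(\omega,\alpha) \le \ent(\omega) + \alpha \ln(1 + (q-1)e^{-n\omega})$,
which gives~\eqref{eq:price}.

The first lemma shows that any local code of size $q^{m-1}$ can be approximated by a random center at least as well as the parity code can. It also controls the words outside the local code. The proof is the usual variational argument for an equilibrium measure in an external field (cf.~\cite{ST}).

\begin{lemma}
\label{lem:local}
Let $\mathcal{A} \subseteq F^m$ have size $q^{m-1}$, let $z_1,\ldots,z_m \in [0,1]$, and let $0 \le \tau \le \prod_i \rho(z_i)$. There is a probability distribution $Q$ on $F^m$ such that for all $\bx \in F^m$,
\[
\sum_{\by} Q(\by) \prod_{i : y_i \ne x_i} z_i
\;\ge\; \prod_{i=1}^m \frac{\sigma(z_i)}{q} \cdot
\begin{cases}
1 + (q-1)\tau & \text{if } \bx \in \mathcal{A}, \\
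1 - (q+1)\tau & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Inner products are taken under the uniform distribution on $F^m$. Let
\[
(Tg)(\bx) = \frac{1}{\prod_i \sigma(z_i)}
\sum_\by g(\by) \prod_{i : y_i \ne x_i} z_i .
\]
This is a tensor product of symmetric operators. The $i$th one fixes constants and multiplies functions of mean zero by $\rho(z_i)$. Thus $T$ fixes constants and all its eigenvalues are at least $\tau$.

The function $\chi = q \cdot 1_{\mathcal{A}} - 1$ has mean $0$ and $\|\chi\|^2 = q-1$. Among all $g \ge 0$ of mean $1$, choose one that minimizes $\langle g,Tg \rangle - 4\tau \langle g,\chi \rangle$, and put $s = \langle g,\chi \rangle$. By the Cauchy--Schwarz inequality,
\[
\langle g,Tg \rangle \ge 1 + \tau \|g-1\|^2 \ge 1 + \frac{\tau s^2}{q-1} .
\]
The derivative of the objective function at $g$ in the direction $q^m 1_{\{\bx\}} - g$ is nonnegative. Therefore
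\[
(Tg)(\bx) - 2\tau\chi(\bx) \ge \langle g,Tg \rangle - 2\tau s
\ge 1 + \tau \Bigl( \frac{s^2}{q-1} - 2s \Bigr) \ge 1 - (q-1)\tau .
\]
Since $\chi$ equals $q-1$ on $\mathcal{A}$ and $-1$ elsewhere, $Q = q^{-m} g$ is as required.
\end{proof}

The next lemma is a version of the lower bound in Cram\'er's theorem in which the distributions may depend on the tilting parameter. It is proved in the Appendix.

\begin{lemma}
\label{lem:sharing}
Fix $n$, a real $\beta > 0$, and a finite set $\mathcal{F}$ of continuous positive functions on $[0,1]$. For each $\ell$ there is a finite set $\mathcal{Z}_\ell \subseteq (0,1]^\ell$ with the following property. Let $f_1,\ldots,f_\ell \in \mathcal{F}$ and $w \ge \beta\ell$. For $t \in [\ell]$ and $z \in (0,1]$, let $D_t(z)$ be a random variable with values in $\{0,1,\ldots,n,\infty\}$ such that $\Ex\{z^{D_t(z)}\} \ge f_t(z)$, where $z^\infty = 0$. If $(z_t)$ is drawn uniformly from $\mathcal{Z}_\ell$ and the $D_t(z_t)$ are then drawn independently, then
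\[
\Prob\Bigl\{ \sum_t D_t(z_t) \le w \Bigr\}
\ge e^{-o(\ell)} \inf_{z \in (0,1]} z^{-w} \prod_t f_t(z) .
\]
The term $o(\ell)$ depends only on $n$, $\beta$, and $\mathcal{F}$.
\end{lemma}

Finally, fix the repair groups and recovery functions of an LRC. A list of coordinates $(j_1,\ldots,j_\ell)$ is called \emph{triangular} if $j_t \notin \Rep_{j_s}$ whenever $s < t$. Such lists are standard in the subject; see~\cite{GHSY}, \cite{PD}, and~\cite{ABHMT}. A sublist of a triangular list is triangular. A triangular list whose groups do not cover $[N]$ can be extended, so there is always one of size at least $N/n$. Relative to a given list, a coordinate is \emph{private} if it lies in exactly one of the groups $\Rep_{j_t}$, and \emph{shared} if it lies in two or more.

\section{Shortening on the shared coordinates}
\label{sec:shortening}

In this section the center is required to agree with the codeword on all shared coordinates. For linear codes, shortening on these coordinates was introduced in~\cite{WZL} and used in~\cite{Roth}.

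\begin{proposition}
\label{prop:shortening}
Let $(j_1,\ldots,j_\ell)$ be a triangular list for an LRC $\Code$ of length $N$. Let $H$ be the set of shared coordinates and $m_t$ the number of private coordinates in $\Rep_{j_t}$. For each $\omega > 0$ there is a random word $Y$ such that every $\bx \in \Code$ satisfies
\[
\Prob\{ \dist(\bx,Y) \le \omega N \}
\ge q^{-N} e^{-o(N)} \inf_{z \in (0,1]}
z^{-\omega N} \sigma(z)^{N-|H|} \prod_{t=1}^\ell \Gamma_{m_t}(z) .
\]
\end{proposition}

\begin{proof}
The block $B_t = \Rep_{j_t} \setminus \bigcup_{s<t} \Rep_{j_s}$ contains $j_t$ and all private coordinates of $\Rep_{j_t}$. The remainder $O_t = \Rep_{j_t} \setminus B_t$ lies in $H$. For each $\bm{a} \in F^{O_t}$, the words of $F^{B_t}$ that, together with $\bm{a}$, satisfy~\eqref{eq:recovery} for $j = j_t$ form a set of size $q^{|B_t|-1}$. Apply Lemma~\ref{lem:local} to this set, with parameter $0$ on $B_t \cap H$, parameter $z$ on the private coordinates, and $\tau = \rho(z)^{m_t}$. Call the resulting distribution $Q_t^z(\cdot \,|\, \bm{a})$. Each coordinate outside all the groups forms a further block, with the uniform distribution.

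Draw one parameter $z_t$ per block as in Lemma~\ref{lem:sharing}, and generate $Y$ block by block, with $Y_{B_t} \sim Q_t^{z_t}(\cdot \,|\, Y_{O_t})$.

Fix $\bx \in \Code$. Let $D_t(z)$ be the distance from $\bx_{B_t}$ to a sample of $Q_t^z(\cdot \,|\, \bx_{O_t})$, set to $\infty$ if the two differ on a shared coordinate. Then
\[
\Ex\{z^{D_t(z)}\} \ge q^{-|B_t|} \sigma(z)^{m_t} \Gamma_{m_t}(z) ,
\]
and for an uncovered coordinate the corresponding expectation is $\sigma(z)/q$. The probability that $Y_H = \bx_H$ and $\dist(\bx,Y) \le \omega N$ equals the probability that independent copies of these variables sum to at most $\omega N$. The result follows from Lemma~\ref{lem:sharing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}(b)]
List one coordinate from each distinct group. Then $H$ is empty, $\ell \ge N/n$, and $\Gamma_{m_t} \ge \Gamma_n \ge 1$. Proposition~\ref{prop:shortening} gives~\eqref{eq:goal}.
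\end{proof}

For $0 \le m \le n$ define
\[
\phi_m(z) = \frac{n+m}{2n} \ln\sigma(z) + \frac{1}{n} \ln\Gamma_m(z)
= \frac{1}{n} \ln\bigl( q \, \sigma(z)^{(n-m)/2} \, W_m(z) \bigr)
\]
and
\[
\Rate^*(\omega,n) = 1 - \frac{1}{\ln q} \cdot \min_{0 \le m \le n} \;
\inf_{z \in (0,1]} \{ \phi_m(z) - \omega \ln z \} .
\]
The term $m = n$ alone gives $\Rate_0(\omega,n)$.

\begin{proposition}
\label{prop:explicit}
For all LRC sequences and all $\omega \in (0,(q-1)/q]$, inequality~\eqref{eq:balls} holds with $\Rate^*$ in place of $\Rate_0$. Moreover, $\Rate^*(\omega,n) = \Rate_0(\omega,n)$ if for each $m < n$ there is $\bar z_m \in (0,1]$ such that
\begin{equation}
\label{eq:criterion}
\phi_m \ge \phi_n \ \text{ on } (0,\bar z_m]
\qquad \text{and} \qquad
\bar z_m \, \phi'_m(\bar z_m) \ge \omega .
\end{equation}
This is always the case when $\omega \le 1/(128qn)$.
\end{proposition}

\begin{proof}
Take a triangular list of size $\ell = \lceil N/n \rceil$. Since $2|H| \le \sum_t (n - m_t)$, we have $N - |H| \ge \sum_t (n+m_t)/2 - n$. The logarithm of the expression inside the infimum in Proposition~\ref{prop:shortening} is thus at least
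\[
n \sum_t \Bigl( \phi_{m_t}(z) - \frac{\omega N}{n\ell} \ln z \Bigr) - n \ln q .
\]
Minimizing each term separately proves the first claim, as $N/(n\ell) \to 1$ and $\Rate^*(\cdot,n)$ is continuous at $\omega$.

The polynomials $\sigma$ and $W_m$ have nonnegative coefficients, so $\phi_m$ is convex in $\ln z$. Under~\eqref{eq:criterion}, the infimum of $\phi_m(z) - \omega \ln z$ may therefore be taken over $(0,\bar z_m]$, where $\phi_m \ge \phi_n$. This proves the second claim.

For the last claim take $\bar z_m = 1/(2qn)$. For $z \le \bar z_m$ we have $\rho^n \ge (1-qz)^n \ge 1/2$. Since $1 - \rho = qz/\sigma$, $\Gamma_{m+1} \le q$, and $1/\sigma \ge \rho$, it follows for $m < n$ that
\[
\frac{\Gamma_m}{\Gamma_{m+1}}
= 1 + (q-1)z \cdot \frac{q\rho^m}{\sigma \Gamma_{m+1}}
\ge 1 + \frac{(q-1)z}{2} \ge \sqrt{\sigma} .
\]
Hence $\phi_m \ge \phi_{m+1} \ge \cdots \ge \phi_n$. Next,
\[
z\phi'_m(z) = \frac{n-m}{2n} \cdot \frac{(q-1)z}{\sigma(z)}
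+ \frac{1}{n} \cdot \frac{z W'_m(z)}{W_m(z)} .
\]
Put $z = 1/(2qn)$. If $m \le n/2$, the first term is at least $1/(20n)$. If $m > n/2$, then $W_m \le \sigma^m < 2$ and
$zW'_m \ge m(m-1)(q-1)z^2 \ge 1/(64q)$, so the second term is at least $1/(128qn)$.
\end{proof}

\begin{example}
\label{ex:n=4}
Let $q = 2$ and $n = 4$. Then $W_0 = W_1 = 1$, $W_2 = 1+z^2$, $W_3 = 1+3z^2$, and $W_4 = 1+6z^2+z^4$. The inequality $\phi_3 \ge \phi_4$ is equivalent to
\[
1 - 6z + 6z^2 - 29z^3 + 9z^4 - 12z^5 - z^7 \ge 0 ,
\]
which holds for $z \le 0.17$. The inequality $\phi_2 \ge \phi_4$ is equivalent to $1 - 5z + z^2 - z^3 \ge 0$. It holds for $z \le 0.2$, and $\phi_0 \ge \phi_1 \ge \phi_2$ there. With $\bar z_3 = 0.17$ and $\bar z_0 = \bar z_1 = \bar z_2 = 0.2$, all four values $\bar z_m \phi'_m(\bar z_m)$ exceed $0.058$. So~\eqref{eq:balls} holds for all binary LRCs with locality $3$ when $\omega \le 0.058$. For $\delta = 0.1$ we have $J(\delta) = 0.05278\ldots$, and the argument of Section~\ref{sec:mainproofs} gives $R \le \Rate_0(J(\delta),4) < 0.5601$.\qed
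\end{example}

\section{Counting close pairs}
\label{sec:pairs}

We now bound from below the probability that two independent codewords are at a prescribed distance. The method is Delsarte's~\cite{Delsarte}, as applied to distance distributions in~\cite{KL} and~\cite{ABL}. The input from locality is inequality~\eqref{eq:lowdegree} below. It treats many overlapping groups at once; identities for a single group of a nonlinear LRC appear in~\cite{LWX}. A related extremal problem, on coset weights of binary linear codes, is studied in~\cite{SY}.

The Krawtchouk polynomial $K_w(k)$ of length $N$ is the coefficient of $z^w$ in $(1-z)^k \sigma(z)^{N-k}$. Define
\[
G_\beta(z) = \frac{(1-\beta)(q-1)z}{\sigma(z)} - \frac{\beta z}{1-z} .
\]
A direct computation gives
\begin{equation}
\label{eq:saddle}
G_\beta(z) - \omega = \frac{z}{(1-z)\sigma(z)}
\Bigl( q-1 - q\beta - (q-2)\omega - \frac{\omega}{z} - (q-1)(1-\omega)z \Bigr) .
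\end{equation}
Hence, at a solution $z \in (0,1)$ of $G_\beta(z) = \omega$, we have $G'_\beta(z) > 0$ if and only if $z^2 < z_0(\omega)$. The following estimates are classical in substance; we prove them in the Appendix in the form that we need.

\begin{lemma}
\label{lem:kraw}
Let $N \to \infty$ and $w/N \to \omega \in (0,(q-1)/q)$, with $w$ even.
\begin{itemize}
\item[(i)] $K_w(k) \ge -q^{N\kappa(\omega) + o(N)}$, uniformly over integers $0 \le k \le N$.
\item[(ii)] Suppose that $k/N \to \beta$ and that $z \in (0,1)$ satisfies $G_\beta(z) = \omega$ and $z^2 < z_0(\omega)$. Then
$K_w(k') \ge z^{-w} \sigma(z)^N \rho(z)^k e^{-o(N)}$ for all integers $0 \le k' \le k$.
\end{itemize}
\end{lemma}

\begin{proposition}
\label{prop:pairs}
Let $X$ and $X'$ be independent, identically distributed words in $F^V$. Suppose that they satisfy~\eqref{eq:recovery} for all members of a triangular list of size $\ell$ whose groups lie in $V$. Let $\Pi \subseteq V$ and $N' = |V| - |\Pi|$. Consider a sequence of such data, and of even integers $w$, with
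\[
N' \to \infty , \qquad \ell/N' \to \alpha \in (0,\infty) , \qquad
w/N' \to \omega \in (0,(q-1)/q) .
\]
Assume that:
\begin{itemize}
\item[(H1)] some minimizer $z$ in the definition of $E(\omega,\alpha)$ satisfies $z^2 < z_0(\omega)$;
\item[(H2)] $\displaystyle \varlimsup \frac{1}{N'} \ln\bigl( q^{|V|} \Prob\{X = X'\} \bigr)
< E(\omega,\alpha) - \kappa(\omega) \ln q$.
\end{itemize}
Then
\[
\Prob\{ \dist(X,X') = w , \; X_\Pi = X'_\Pi \}
\ge q^{-|V|} e^{N' E(\omega,\alpha) - o(N')} .
\]
Condition (H1) holds automatically when $\alpha = 1/n$ and $n \ge 3$.
\end{proposition}

\begin{proof}
For a character $u = (u_j)_{j \in V}$ of the group $F^V$, let $b_u = |\Ex\{u(X)\}|^2$. Let $|u|$ be the number of nontrivial components of $u$, and $|u|'$ the number of those outside $\Pi$. By Fourier inversion, with $K_w$ of length $N'$,
\begin{equation}
\label{eq:fourier}
q^{|V|} \Prob\{ \dist(X,X') = w , \; X_\Pi = X'_\Pi \} = \sum_u b_u K_w(|u|') ,
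\qquad
\sum_u b_u = q^{|V|} \Prob\{X = X'\} .
\end{equation}

We claim that for $0 \le i \le \ell$,
\begin{equation}
\label{eq:lowdegree}
\sum_{|u| \le ni} b_u \ge \binom{\ell}{i} (q-1)^i .
\end{equation}
Let $\chi_t(\bx)$ equal $q-1$ if $\bx$ satisfies~\eqref{eq:recovery} for $j = j_t$, and $-1$ otherwise. By triangularity, a word is determined by its entries outside $\{j_1,\ldots,j_\ell\}$ together with the $\ell$ differences $x_{j_t} - \varphi_{j_t}(\cdot)$. So under the uniform distribution on $F^V$ these differences are independent and uniform, and the $\chi_t$ are independent with mean $0$ and variance $q-1$. The function
\[
\Psi = \sum_{U \subseteq [\ell], \, |U| = i} \; \prod_{t \in U} \chi_t
\]
thus has $\|\Psi\|^2 = \binom{\ell}{i}(q-1)^i$. It is a linear combination of characters with $|u| \le ni$, and $\Psi(X) = \binom{\ell}{i}(q-1)^i$ always. The Cauchy--Schwarz inequality gives
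$(\Ex\{\Psi(X)\})^2 \le \|\Psi\|^2 \sum_{|u| \le ni} b_u$, which is~\eqref{eq:lowdegree}.

Let $z$ be as in (H1). It lies in $(0,1)$: the objective function in~\eqref{eq:E} tends to infinity as $z \to 0$ and has a positive derivative at $z = 1$. Put
\[
\pi = \frac{(q-1)\rho(z)^n}{\Gamma_n(z)} , \qquad
\beta = n\alpha\pi , \qquad i = \lfloor \pi\ell \rfloor .
\]
The vanishing of the derivative at $z$ is the equation $G_\beta(z) = \omega$. Also,
$\binom{\ell}{i}(q-1)^i \rho(z)^{ni} = \Gamma_n(z)^\ell e^{-o(N')}$.
Since $|u|' \le |u|$, Lemma~\ref{lem:kraw}(ii) and~\eqref{eq:lowdegree} show that the characters with $|u| \le ni$ contribute to the first sum in~\eqref{eq:fourier} at least
\[
z^{-w} \sigma(z)^{N'} \Gamma_n(z)^\ell e^{-o(N')}
= e^{N' E(\omega,\alpha) - o(N')} .
\]
By Lemma~\ref{lem:kraw}(i), the other characters contribute at least $-q^{N'\kappa(\omega) + o(N')} \sum_u b_u$. By (H2), this is exponentially smaller in absolute value.

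Finally, let $\alpha = 1/n$, so that $\beta = \pi$. The inequality $G'_\beta(z) > 0$ reads $(1-\pi)(q-1)\rho^2 > \pi$, that is, $\rho^2 > \rho^n$. This holds for $n \ge 3$.
\end{proof}

As $\omega \to 0$ we have $\xi_\pm(\omega) = (q-1)/q + O(\sqrt{\omega})$, and so $H_q(\xi_\pm(\omega)) = 1 - O(\omega)$. Together with $E(\omega,\alpha) \ge \ent(\omega)$, this yields
\begin{equation}
\label{eq:margin}
E(\omega,\alpha) - \kappa(\omega)\ln q
\ge \frac{\omega}{2} \ln\frac{1}{\omega} - O(\omega) ,
\end{equation}
where the implied constant depends only on $q$.

\begin{proof}[Proof of Theorem~\ref{thm:balls}(c)]
Suppose first that $n \ge 3$ and $\lambda(\omega,n) > \kappa(\omega)$. Take a triangular list of size $\ell = \lceil N/n \rceil$. The solutions of its equations form a linear space $\mathsf{A} \supseteq \Code$ of size $q^{N-\ell}$. Apply Proposition~\ref{prop:pairs} with $X$ uniform on $\mathsf{A}$, $\Pi$ empty, and $w$ the largest even integer not exceeding $\omega N$. Here $q^N \Prob\{X = X'\} = q^\ell$, so (H2) is exactly the inequality $\lambda(\omega,n) > \kappa(\omega)$. By linearity, $\dist(\bx,X')$ has the same distribution for all $\bx \in \mathsf{A}$. The center $Y = X'$ therefore gives~\eqref{eq:goal}.

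Now let $\omega$ be small in terms of $q$. If $n\omega \le 1/(128q)$, then Proposition~\ref{prop:explicit} applies. Otherwise $n \ge 3$ and $1/n = O(\omega)$, and~\eqref{eq:margin} gives $\lambda(\omega,n) > \kappa(\omega)$.
\end{proof}

\section{The general case}
\label{sec:general}

In this section we prove Theorem~\ref{thm:balls}(a). Proposition~\ref{prop:pairs} cannot be applied to the code itself, which may contain no close pairs. We show that it does apply once a fraction of order $\sqrt{\omega}$ of the coordinates is set aside. The groups on those coordinates are then handled by Lemma~\ref{lem:local}, at a loss that is paid for by the overlap of the groups.

By Proposition~\ref{prop:explicit} we may assume that
\begin{equation}
\label{eq:regime}
n\omega > \frac{1}{128q} \qquad \text{and} \qquad n\omega^{3/2} \le c ,
\end{equation}
where $c = c_q^{3/2}$. Then $1/n = O(\omega)$ and $\sqrt{\omega} \le 128qc$. Put
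\[
\eta = b\sqrt{\omega} , \qquad \tau_0 = \rho(z_0(\omega))^n \le e^{-n\omega} .
\]
The constant $b$ will be chosen large in terms of $q$, and $c$ is then chosen small in terms of $q$ and $b$. In this way $\omega$, $1/n$, $\eta$, $\eta\ln(1/\omega)$, and $\eta n\omega$ are as small as we please. The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ depend only on $q$.

Suppose that~\eqref{eq:balls} fails. After passing to a subsequence, we have for some $\varepsilon > 0$
\begin{equation}
\label{eq:contrary}
\Lambda(\Code,\omega N) \le q^{-N} e^{N(E_0 - \varepsilon)} .
\end{equation}
We pass to further subsequences so that all the ratios below converge. Let $X$ and $X'$ be independent uniform codewords.

\subsection{Verifying the hypotheses of Proposition~\ref{prop:pairs}}

\begin{lemma}
\label{lem:hypotheses}
Assume~\eqref{eq:regime} and~\eqref{eq:contrary}. Let $\omega \le \omega' \le \omega + 1/n$ and $0 < \alpha \le 2/n$.
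\begin{itemize}
\item[(i)] Every minimizer $z$ for $E(\omega',\alpha)$ satisfies $z = O(\omega)$, $z^2 < z_0(\omega')$, and $\rho(z)^n = \Omega(\tau_0)$.
\item[(ii)] If $V \subseteq [N]$ has size at most $(1-\eta/2)N$ and $N' \ge (1 - 4q\eta)N$, then
\[
\varlimsup \frac{1}{N'} \ln\bigl( q^{|V|} \Prob\{X_V = X'_V\} \bigr)
< E(\omega',\alpha) - \kappa(\omega')\ln q .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Use the variable $p$ of~\eqref{eq:divergence}. Both $D(\omega' \| p)$ and $\Gamma_n$ decrease for $p < \omega'$, so a minimizer has $p \ge \omega'$. Comparing it with the point $p = \omega'$, we get
\[
\frac{(p-\omega')^2}{2p} \le D(\omega' \| p) \le \frac{2q}{n} \cdot e^{-n\omega} .
\]
The right-hand side is $O(\omega)$, so $p = O(\omega)$ and $z = O(\omega)$. In particular, $z^2 < z_0(\omega')$. The same inequality now gives $n^2(p-\omega')^2 = O(n\omega e^{-n\omega}) = O(1)$. Hence $\rho(z) \ge \rho(z_0(\omega)) - O(1/n)$, and $\rho(z)^n = \Omega(\tau_0)$.

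(ii) Let $\bm{a}$ be a most likely value of $X_V$, so that $\Prob\{X_V = X'_V\} \le \Prob\{X_V = \bm{a}\}$. A center that equals $\bm{a}$ on $V$ and is uniform elsewhere shows that
\[
\Lambda(\Code,\omega N)
\ge \Prob\{X_V = \bm{a}\} \cdot q^{|V|-N} \binom{N-|V|}{\lfloor \omega N \rfloor}
\ge \Prob\{X_V = \bm{a}\} \cdot q^{|V|-N}
\Bigl( \frac{\eta}{2\omega} \Bigr)^{\omega N} e^{-o(N)} .
\]
Also, $E_0 \le \ent(\omega) + (\ln q)/n = \omega\ln(1/\omega) + O(\omega)$. By~\eqref{eq:contrary},
\[
\ln\bigl( q^{|V|} \Prob\{X_V = X'_V\} \bigr)
\le \omega N \Bigl( \frac{1}{2}\ln\frac{1}{\omega} - \ln b + O(1) \Bigr) + o(N) .
\]
On the other hand, by~\eqref{eq:margin} and $\eta\ln(1/\omega) \le 1$,
\[
N' \bigl( E(\omega',\alpha) - \kappa(\omega')\ln q \bigr)
\ge \omega N \Bigl( \frac{1}{2}\ln\frac{1}{\omega} - O(1) \Bigr) .
\]
The claim follows when $b$ is large enough.
\end{proof}

Fix a triangular list $(j_1,\ldots,j_\ell)$ of \emph{maximum} size. Its groups cover $[N]$, so its \emph{excess}
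\[
\Delta = n\ell - N
\]
is nonnegative. We distinguish two cases.

\subsection{Large excess}

Suppose that $\Delta \ge N/50$. Keep each member of the list independently with probability $s = 1.01N/(n\ell) < 0.991$. With probability tending to $1$, at least $N/n$ members are kept. A coordinate lies on average in at most $n\ell/N = 1.01/s$ of the groups. By convexity, the expected fraction of coordinates that lie in no kept group is at least $(1-s)^{1.01/s} > 0.008$. Hence there is a sublist of size $\lceil N/n \rceil$ whose groups have a union $V$ of size at most $0.996N \le (1-\eta/2)N$.

Let $\tilde X$ and $\tilde X'$ be obtained from $X$ and $X'$ by replacing the entries outside $V$ with independent uniform symbols. Then
$q^N \Prob\{\tilde X = \tilde X'\} = q^{|V|} \Prob\{X_V = X'_V\}$.
By Lemma~\ref{lem:hypotheses}, Proposition~\ref{prop:pairs} applies to $\tilde X$ and $\tilde X'$, with $\Pi$ empty, $\alpha = 1/n$, and $w$ the largest even integer not exceeding $\omega N$. The distances $\dist(X,\tilde X')$ and $\dist(\tilde X,\tilde X')$ have the same distribution. So the center $Y = \tilde X'$ gives~\eqref{eq:goal}, contradicting~\eqref{eq:contrary}.

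\subsection{Small excess: choosing the coordinates to set aside}

Suppose now that $\Delta < N/50$. Let $L_t$ be the set of private coordinates in $\Rep_{j_t}$. Counting incidences gives $n\ell \ge 2N - \sum_t |L_t|$, that is,
\begin{equation}
\label{eq:private}
\sum_t (n - |L_t|) \le 2\Delta .
\end{equation}
The maximality of the list implies that
\begin{equation}
\label{eq:exchange}
L_t \subseteq \Rep_i \qquad \text{for every } i \in L_t .
\end{equation}
Indeed, if $i' \in L_t \setminus \Rep_i$, then deleting $j_t$ and appending $i$ and then $i'$ gives a longer triangular list.

By~\eqref{eq:private}, at most $4\Delta/n$ indices $t$ have $|L_t| < n/2$. Put each of the other indices into a set $S$, independently with probability $\eta$. For each $t \in S$ choose $i_t \in L_t$ uniformly and independently. Define
\[
I = \bigcup_{t \in S} (\Rep_{i_t} \setminus L_t) , \qquad
S' = \{ t \in S : i_t \notin I \} ,
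\]
and, for $t \in S'$,
\[
M_t = L_t \setminus I , \qquad I_t = \Rep_{i_t} \setminus M_t .
\]
Finally, let
\[
V = [N] \setminus \bigcup_{t \in S'} M_t , \qquad
\Sigma = n|S| - \sum_{t \in S'} |M_t| .
\]
The sets $M_t$ are disjoint, and $i_t \in M_t \subseteq \Rep_{i_t}$ by~\eqref{eq:exchange}. We have $I_t \subseteq I \subseteq V$ and $\sum_{t \in S'} |I_t| \le \Sigma$. The $\ell_1 = \ell - |S|$ members $j_t$ with $t \notin S$ form a triangular list whose groups lie in $V$.

To estimate $\Sigma$, observe that
\[
\Sigma \le \sum_{t \in S} (n - |L_t|) + |I| + n|S \setminus S'| .
\]
By~\eqref{eq:private} and~\eqref{eq:exchange}, each of the first two terms has expectation at most $2\eta\Delta$. The set $I \cap L_t$ is independent of the choices made for $t$, so
$\Prob\{t \in S \setminus S'\} \le (2/n)\,\Ex\{|I \cap L_t|\}$.
The third term thus has expectation at most $4\eta\Delta$. By Markov's inequality, $\Sigma \le 16\eta\Delta$ with probability at least $1/2$.

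With probability tending to $1$, the value $n|S|$ lies between $0.9\eta N$ and $1.1\eta N$. We have $N - |V| = n|S| - \Sigma$ and $n\ell_1 - |V| = \Delta - \Sigma$. So we can fix the choices such that
\begin{equation}
\label{eq:choice}
\Sigma \le 16\eta\Delta , \qquad
\frac{\eta N}{2} \le N - |V| \le 2\eta N , \qquad
\ell_1 - \frac{|V|}{n} \ge \frac{\Delta}{2n} .
\end{equation}

\subsection{Small excess: the random center}

Write $N_2 = N - |V|$, and let
\[
\tau(z) = \min\{ \rho(z)^n, \tau_0 \} , \qquad
\zeta = \max\{ 0, \, 1 - 2q\tau_0 \} ,
\]
with the convention $0^0 = 1$. For $t \in S'$ and $\bm{a} \in F^{I_t}$, consider the $q^{|M_t|-1}$ words of $F^{M_t}$ that, together with $\bm{a}$, satisfy~\eqref{eq:recovery} for $j = i_t$. Let $Q_t^z(\cdot \,|\, \bm{a})$ be given by Lemma~\ref{lem:local} for this set, with all parameters equal to $z$ and $\tau = \tau(z)$. Since $1 - (q+1)\tau \ge (1 - 2q\tau_0)(1 + (q-1)\tau)$, every codeword $\bx$ satisfies
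\[
\sum_\by Q_t^z(\by \,|\, \bm{a}) \, z^{\dist(\bx_{M_t},\by)}
\ge \Bigl( \frac{\sigma(z)}{q} \Bigr)^{|M_t|} \bigl( 1 + (q-1)\tau(z) \bigr) \cdot
\begin{cases}
1 & \text{if } \bm{a} = \bx_{I_t}, \\
\zeta & \text{otherwise.}
\end{cases}
\]
Define the center by $Y_V = X'_V$ and $Y_{M_t} \sim Q_t^{z_t}(\cdot \,|\, X'_{I_t})$, where $(z_t)$ is drawn as in Lemma~\ref{lem:sharing}.

Let $h$ be the number of $t \in S'$ with $X_{I_t} \ne X'_{I_t}$. As $|S'| \ge N_2/n$, Lemma~\ref{lem:sharing} shows that, conditioned on $X$ and $X'$, the words $X$ and $Y$ differ in at most $\omega N_2$ positions outside $V$ with probability at least
\[
\zeta^h q^{-N_2} e^{-o(N)} \inf_{z \in (0,1]}
\Bigl( z^{-\omega} \sigma(z) \bigl( 1 + (q-1)\tau(z) \bigr)^{1/n} \Bigr)^{N_2}
\ge \zeta^h q^{-N_2} e^{N_2 E_0 - o(N)} .
\]
The last inequality holds because $\tau(z) = \rho(z)^n$ for $z \ge z_0(\omega)$, while on $(0,z_0(\omega)]$ the function $\tau$ is constant and $z^{-\omega}\sigma(z)$ decreases. Let $w$ be the largest even integer not exceeding $\omega|V|$. We conclude that
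\begin{equation}
\label{eq:outside}
\Lambda(\Code,\omega N) \ge q^{-N_2} e^{N_2 E_0 - o(N)} \cdot
\Ex\bigl\{ \zeta^h \cdot 1_{\{\dist(X_V,X'_V) = w\}} \bigr\} .
\end{equation}

We next replace the factor $\zeta^h$ by agreement on a small set. Let $\mu_i$ be the number of sets $I_t$ that contain $i$. Put each $i \in V$ into a set $\Pi$, independently with probability $1 - \zeta^{\mu_i}$. For fixed $X$ and $X'$,
\[
\Prob_\Pi\{ X_\Pi = X'_\Pi \} = \prod_{i \in V : X_i \ne X'_i} \zeta^{\mu_i} \le \zeta^h .
\]
Moreover, $\Ex\{|\Pi|\} \le (1-\zeta)\Sigma \le 32q\tau_0\eta\Delta$. By Markov's inequality, there is a fixed set $\Pi$ with
\begin{equation}
\label{eq:Pi}
|\Pi| \le 64q\tau_0\eta\Delta
\end{equation}
for which the expectation in~\eqref{eq:outside} is at least
$\frac{1}{2}\Prob\{ \dist(X_V,X'_V) = w , \; X_\Pi = X'_\Pi \}$.

Let $N' = |V| - |\Pi|$, $\omega' = \lim w/N'$, and $\alpha = \lim \ell_1/N'$. By~\eqref{eq:choice} and~\eqref{eq:Pi}, we have $N' \ge (1-4q\eta)N$ and $0 < \alpha \le 2/n$, and
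\[
0 \le \omega' - \omega = O(\eta\omega e^{-n\omega}) \le 1/n .
\]
By Lemma~\ref{lem:hypotheses}, Proposition~\ref{prop:pairs} applies to $X_V$ and $X'_V$. So~\eqref{eq:outside} becomes
\begin{equation}
\label{eq:almost}
\Lambda(\Code,\omega N) \ge q^{-N} e^{N_2 E_0 + N' E(\omega',\alpha) - o(N)} .
\end{equation}
Let $z$ be a minimizer for $E(\omega',\alpha)$. Then
\begin{align*}
N' E(\omega',\alpha)
&= N' \ln\sigma(z) + \ell_1 \ln\Gamma_n(z) - \omega|V| \ln z + o(N) \\
&\ge |V| E_0 + \Bigl( \ell_1 - \frac{|V|}{n} \Bigr) \ln\Gamma_n(z)
- |\Pi| \ln\sigma(z) - o(N) \\
&\ge |V| E_0 + \frac{\tau_0\Delta}{n} \bigl( \Omega(1) - O(\eta n\omega) \bigr) - o(N) ,
\end{align*}
where the last step uses~\eqref{eq:choice}, \eqref{eq:Pi}, and Lemma~\ref{lem:hypotheses}(i). Since $\eta n\omega \le bc$, the middle term is nonnegative when $c$ is small enough. Thus~\eqref{eq:almost} gives~\eqref{eq:goal}, contradicting~\eqref{eq:contrary}. This completes the proof of Theorem~\ref{thm:balls}(a).\qed

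\begin{remark}
The smallness of $n\omega^{3/2}$ is needed only in the last display. All other steps hold for every $n > 1/(128q\omega)$ once $\omega$ is small in terms of $q$.\qed
\end{remark}

\section{Proofs of the rate bounds}
\label{sec:mainproofs}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:linear}, and of~\eqref{eq:bound2} in Theorem~\ref{thm:disjoint}]
By Theorem~\ref{thm:balls}, some ball of radius $\omega N$ contains at least $|\Code| \cdot q^{-N\Rate_0(\omega,n) - o(N)}$ codewords. Translating its center to the origin, we obtain a code of the same or larger minimum distance whose words have weight at most $\omega N$. Hence $R - \Rate_0(\omega,n) \le \Rate_\opt(\delta,\omega)$.
\end{proof}

In the same way, Proposition~\ref{prop:explicit} shows that~\eqref{eq:bound2} holds with $\Rate^*$ in place of $\Rate_0$ for all LRC sequences and all $\omega \in [\delta/2,(q-1)/q]$.

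\begin{proof}[Proof of~\eqref{eq:bound1} in Theorem~\ref{thm:disjoint}]
We follow the shortening argument of~\cite{LL} and~\cite{Roth}. Let $P$ be a union of repair groups with $|P|/N \to \tau$.

Suppose that $\theta > 0$ and fix $\omega \in (0,\theta/2)$. Apply Proposition~\ref{prop:shortening}, as in the proof of Theorem~\ref{thm:balls}(b), to the code punctured to $P$. The bound there holds for every word of the punctured code. So there is $\by \in F^P$ such that at least $|\Code| \cdot q^{-|P|\Rate_0(\omega,n) - o(N)}$ codewords $\bx$ satisfy $\dist(\bx_P,\by) \le \omega|P|$. For large $N$, the restrictions of these codewords to $[N] \setminus P$ are distinct. They form a sequence of all-disjoint LRCs with relative distance at least $(\delta - 2\tau\omega)/(1-\tau) > \theta'$. Hence
\[
R \le \tau \cdot \Rate_0(\omega,n) + (1-\tau) \cdot \Rate_\LRC(\theta',n) ,
\]
and we let $\omega \to \theta/2$.

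If $\theta = 0$, we take a most frequent value of $\bx_P$ instead. There are at most $q^{|P|(n-1)/n}$ such values, and $\Rate_0(0,n) = (n-1)/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elias}]
We have $\delta/2 + \delta^2/8 \le J(\delta) \le \delta$. By the Johnson bound, $\Rate_\opt(\delta,\omega) = 0$ for $\omega < J(\delta)$. Part~(i) follows from Theorem~\ref{thm:general} by letting $\omega \to J(\delta)$.

Part~(ii) follows from~(i) when $\delta \le c_q n^{-2/3}$. For larger $\delta$, the Elias bound and~\eqref{eq:price} give
\[
R \le 1 - H_q(J(\delta)) \le 1 - H_q(\delta/2) - \Omega(\delta^2)
\le \Rate_0(\delta/2,n) + q e^{-n\delta/2} - \Omega(\delta^2) ,
\]
where the implied constant depends only on $q$. When $n$ is large and $\delta > c_q n^{-2/3}$, the last term outweighs the one before it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capacity}]
The upper bound is immediate from Theorem~\ref{thm:balls}. The lower bound is the usual random-coding argument. Let $\mathsf{A}$ be the product of $N/n$ parity codes of length $n$. Each nonzero coset of the parity code has weight enumerator $\sigma^n(1-\rho^n)/q \le W_n$. So every ball of radius $\omega N$ contains at most $\inf_z z^{-\omega N} W_n(z)^{N/n} = q^{N\lambda(\omega,n)}$ words of $\mathsf{A}$.

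Keep each word of $\mathsf{A}$ independently with probability $q^{-N\lambda(\omega,n)}$. A given ball then contains $N$ or more kept words with probability at most $1/N!$, and there are $q^N$ balls. Thus there are subcodes of $\mathsf{A}$ of rate $\Rate_0(\omega,n) - o(1)$ with fewer than $N$ words in each ball. They are all-disjoint and linearly recoverable.
\end{proof}

\appendices
\section{Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:sharing}]
Start from the vector $(e^{-\ell},\ldots,e^{-\ell})$ and multiply its entries by $e^{1/\ell}$, one at a time in cyclic order, until $(1,\ldots,1)$ is reached. Let $\mathcal{Z}_\ell$ consist of the $\ell^3 + 1$ vectors so obtained. It suffices to prove the bound for one of them.

Let $\tilde D_t(z)$ take the value $d \in \{0,\ldots,n\}$ with probability proportional to $z^d \Prob\{D_t(z) = d\}$. If $f_*$ is the smallest value of the functions in $\mathcal{F}$, then $\Ex\{\tilde D_t(z)\} \le nz/f_*$. For a vector $(z_t)$, put $\mu = \sum_t \Ex\{\tilde D_t(z_t)\}$. This sum changes by at most $n$ from one vector to the next. For large $\ell$, it is at most $w - 2n\sqrt{\ell}$ at the first vector. Take the last vector for which $\mu \le w - 2n\sqrt{\ell}$, and let $z = \max_t z_t$.

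By Chebyshev's inequality, $|\sum_t \tilde D_t(z_t) - \mu| \le n\sqrt{\ell}$ with probability at least $3/4$. Undoing the tilt gives
\[
\Prob\Bigl\{ \sum_t D_t(z_t) \le w \Bigr\}
\ge \frac{3}{4} \cdot z^{-(\mu - n\sqrt{\ell})} \prod_t f_t(z_t) .
\]
By uniform continuity, $\prod_t f_t(z_t) \ge e^{-o(\ell)} \prod_t f_t(z)$. If $z = 1$, we are done. Otherwise the chosen vector is not the last one, so $\mu \ge w - 2n\sqrt{\ell} - n \ge \beta\ell/2$ for large $\ell$. Then $z \ge \beta f_*/(2n)$, and so $z^{-(\mu - n\sqrt{\ell})} \ge z^{-w} e^{-O(\sqrt{\ell})}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kraw}]
The Krawtchouk polynomials satisfy
\[
(i+1)K_{i+1}(k) = \bigl( (q-1)N - (q-2)i - qk \bigr) K_i(k)
- (q-1)(N-i+1) K_{i-1}(k) .
\]
So the zeros of $K_w$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $((q-1)N - (q-2)i)/q$, for $0 \le i < w$, and off-diagonal entries $\sqrt{(q-1)i(N-i+1)}/q$, for $1 \le i < w$. The function $\xi_-$ decreases on $[0,(q-1)/q]$, and $\xi_+$ is nondecreasing. By Gershgorin's theorem, all the zeros lie in
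\begin{equation}
\label{eq:zeros}
\bigl[ \, \xi_-(\omega)N - o(N) , \; \xi_+(\omega)N + o(N) \, \bigr] .
\end{equation}

(i) Since $w$ is even and $K_w(0) > 0$, the value $K_w(k)$ can be negative only for $k$ in~\eqref{eq:zeros}. The orthogonality relation gives
\[
\binom{N}{k}(q-1)^k K_w(k)^2 \le q^N \binom{N}{w}(q-1)^w .
\]
By concavity, the minimum of $H_q$ on $[\xi_-(\omega),\xi_+(\omega)]$ is attained at an endpoint, and (i) follows.

(ii) By~\eqref{eq:saddle} and the inequality of the arithmetic and geometric means,
\[
q\beta = q-1 - (q-2)\omega - \frac{\omega}{z} - (q-1)(1-\omega)z < q\,\xi_-(\omega) .
\]
The inequality is strict because $z^2 \ne z_0(\omega)$. So for large $N$, the point $k$ lies to the left of all zeros of $K_w$. The polynomial is positive and decreasing there, and it suffices to treat $k' = k$.

As $G'_\beta(z) > 0$, there are $r = r_N \to z$ with $G_{k/N}(r) = w/N$. Put $v = r\,G'_{k/N}(r)$, which tends to a positive limit. With $f(y) = (1-y)^k \sigma(y)^{N-k}$,
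\[
K_w(k) = \frac{r^{-w}}{2\pi} \int_{-\pi}^{\pi}
f(re^{\mathrm{i}\vartheta}) \, e^{-\mathrm{i}w\vartheta} \, d\vartheta .
\]
The function $\ln|f(re^{\mathrm{i}\vartheta})|$ is concave in $\cos\vartheta$, with derivative $Nv$ at $\cos\vartheta = 1$. Hence
\[
|f(re^{\mathrm{i}\vartheta})| \le f(r) \, e^{-Nv(1-\cos\vartheta)} .
\]
Near $\vartheta = 0$, the integrand equals $f(r)\exp(-Nv\vartheta^2/2 + O(N|\vartheta|^3))$; the linear term vanishes by the choice of $r$. Splitting the integral at $|\vartheta| = N^{-2/5}$, we get
\[
K_w(k) = (1+o(1)) \cdot \frac{r^{-w} f(r)}{\sqrt{2\pi N v}}
= z^{-w} \sigma(z)^N \rho(z)^k e^{o(N)} . \qedhere
\]
\end{proof}

\end{document}
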